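# A short proof of the second-order optimality of multistage tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartroff (2007) found the Bayes risk, to second order, of testing two simple hypotheses when both observations and stages are costly, and gave explicit tests that attain it. We give a short, self-contained proof of this theorem, for the same tests and with the same constants. The proof needs only a finite third moment. It also settles the case that Bartroff left open.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. with one of two distinct densities $f_0,f_1$, and write $P_i,E_i$ accordingly. A *multistage test* $\delta$ samples in stages, choosing the size of each stage from the earlier data. After $N$ observations in $M$ stages it makes a decision $D\in\{0,1\}$. Its integrated risk is
$$r(\delta)=\sum_{i=0}^1\pi_i\,[\,cE_iN+dE_iM+w_iP_i(D\ne i)\,],$$
where the prior probabilities $\pi_i>0$ and the penalties $w_i>0$ are fixed. Let $r^*=\inf_\delta r(\delta)$.

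**Previous work.** Lorden [6] showed that three stages suffice to match the sequential probability ratio test asymptotically in sample size. Xing and Fellouris [9] extended this first-order theory. The best known result on $r^*$ is the main theorem of Bartroff [3, Theorems 4.1 and 4.2], which grew out of his thesis [1]. It determines $r^*$ up to $o(d)$ as $c,d\to0$ and gives tests that attain this value.

I know of no proof other than Bartroff's. It transfers a separate paper on Brownian motion [2] to random walks by sharp moderate-deviation estimates. It then proves an optimality theorem for power one tests, and analyses the stopping region and first stage of the exact Bayes test. It assumes either an exponential moment, or a fourth moment together with a lattice or strong nonlattice condition.

**What is new.**

1. We prove the whole theorem from the central limit theorem, Wald's two identities and elementary inequalities. No result of [1–3] is used.
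2. The distributional assumptions are weakened to a finite third moment.
3. We solve the case of equal information numbers and unequal variances, called unsolved in [3, §4]. This is done in Section 6, which is not needed for the main theorem.

Three observations shorten the proof. First, the expected overshoot of a stage is needed only up to an *additive* logarithmic error, so moderate deviations can be avoided. Second, if the initial distance to the boundary is allowed to be random, both bounds become one-step inductions that also cover the asymmetric case. Third, any test of small risk nearly always crosses a slightly lowered boundary, so nothing about the Bayes test is needed.

The tests, the constants, the link with boundary crossing and the scale $\sqrt{x\log x}$ of successive stages are all Bartroff's.

## 2. The theorem

Put
$$\Lambda^i_n=\sum_{j\le n}\log\frac{f_i(X_j)}{f_{1-i}(X_j)},\qquad I_i=E_i\Lambda_1^i,\qquad \sigma_i^2=\operatorname{Var}_i\Lambda^i_1,\qquad \mu_i=I_i/\sigma_i .$$
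We assume throughout that $E_i|\Lambda_1^i|^3<\infty$ for $i=0,1$. The two laws of $X_1$ are then equivalent, and $I_i,\sigma_i>0$.

Write $L=\log(1/d)$ and $h=d/c$. Let $h_0(x)=x$, and let $h_m(x)=x^{2^{-m}}(\log x)^{1/2-2^{-m}}$ for $m\ge1$. We let $c,d\to0$ along a sequence such that, for some fixed $m\ge 1$,
$$h_m(L)/h\ \text{ has a finite limit},\qquad h=o(h_{m-1}(L)).\tag{1}$$
This is the class $\mathcal B_m$ of [3]. In particular $h=o(L)$, and $h$ exceeds a fixed positive power of $L$.

### The constants

Define
$$H_m(x;\mu)=\kappa_m h_m(x),\qquad \kappa_m=\mu^{-2+2^{-m}}\prod_{j=1}^{m-1}\big[2^{1-m}(2^j-1)\big]^{2^{-j-1}}.$$
Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$. The function $\psi(z)=E(Z-z)^+$ is decreasing. It satisfies $\psi(z)\le e^{-z^2/2}$ for $z\ge0$, and $\log\psi(z)\sim-z^2/2$ as $z\to\infty$. Set
$$g(\theta)=\inf_{z}\{\Phi(z)+\theta\psi(z)\}\quad(0\le\theta<\infty),\qquad g(\infty)=1 .$$
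Differentiation shows that the infimum is attained at the point $z_\theta\in[-\infty,\infty)$ where the increasing function $\phi/(1-\Phi)$ equals $\theta$. So $m+g(\theta)$ is the constant $u_m(z_\theta)$ of [3]. The function $g$ is nondecreasing and concave, with $g(0)=0$ and $\Phi(z_\theta)\le g(\theta)\le1$. In particular it is continuous on $(0,\infty]$.

### The samplers

Let $S_n$ be a random walk whose increments have mean $\mu>0$, variance $1$ and a finite third moment. A *sampler from the gap $G$* observes the walk in stages and stops as soon as the current gap $G-S_n$ is nonpositive. It takes no stage if $G\le0$.

Let $x>0$ denote the current gap. A *$z$-stage* has size $\lceil t\rceil$, where $t>0$ solves $x-\mu t=z\sqrt t$. For $b\ge0$, *$b$-bold sampling* takes a $(-b)$-stage, of size $n$ say, followed if necessary by stages of size $\lceil\sqrt n\rceil$. Put $\beta_m=1-2^{1-m}$. Bartroff's samplers are as follows.

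- $B_1(0)$ is bold sampling with $b=\min\{\sqrt h\,x^{-1/4},\sqrt{(3/2)\log(1+x)}\}$.
- For $\theta>0$, $B_1(\theta)$ is a $z_\theta$-stage, followed by bold sampling with $b=\sqrt{\log(1+x)}$.
- For $m\ge2$, $B_m(\theta)$ is a $\sqrt{\beta_m\log(1+x)}$-stage, followed by $B_{m-1}(\theta)$.

### The test

There are two cases.

- **Case I:** $I_0=I_1$ and $\sigma_0=\sigma_1$. Put $a_i=L/\sigma_i$ and $e_0=e_1=0$.
- **Case II:** $I_0<I_1$. Put $a_0=(1-I_0/I_1)L/\sigma_0$, $a_1=L/\sigma_1$, $e_0=1$ and $e_1=0$.

Let $\theta_i=\lim H_m(a_i;\mu_i)/h$. Let $A_i$ be the sampler $B_m(\theta_i)$ for the walk $\Lambda^i/\sigma_i$ from the gap $L/\sigma_i$, with one exception: in Case II, $A_0$ copies the first stage of $A_1$ and only then starts $B_m(\theta_0)$. In both cases $A_0$ and $A_1$ have a common first stage, of size $n_1\sim L/I_1$.

Bartroff's test $\delta_B$ is the *combination* of $A_0$ and $A_1$. It takes the common first stage, then follows $A_0$ if $\Lambda^0_{n_1}\ge0$ and $A_1$ otherwise. It stops after the first stage at which $\Lambda^i\ge L$ for some $i$, and decides $D=i$.

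**Theorem 1.** *Under (1), in Cases I and II, both $r^*$ and $r(\delta_B)$ equal*
$$\sum_{i=0}^1\pi_i\Big\{\frac{cL}{I_i}+d\,\big[e_i+m+g(\theta_i)\big]\Big\}+o(d).$$

This contains Theorems 4.1 and 4.2 of [3]. In two places we follow the proofs in [3] rather than the printed definitions. The variance condition of Case I is used there as $\sigma_0=\sigma_1$. The quantity $\sqrt h\,x^{-1/4}$, which appears in [2] and in the appendix of [3], is misprinted as $\sqrt{h/x}$ in [3, §2].

**Conventions.** Write $Z_n=(S_n-\mu n)/\sqrt n$ and $x^-=\max(-x,0)$. The letter $C$ denotes constants that depend only on the fixed parameters. We use the central limit theorem in the form $\sup_z|P(Z_n<z)-\Phi(z)|\to0$. For a stopping time $N$, Wald's identities are $ES_N=\mu EN$ when $EN<\infty$, and
$$P_{1-i}(A)=E_i[e^{-\Lambda^i_N};A]$$
for events $A\subseteq\{N<\infty\}$ determined by time $N$.

## 3. Two lemmas on random walks

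The first lemma is a weak form of Esseen's mean central limit theorem [4], proved by Lindeberg's replacement method (compare [8]).

**Lemma 2.** *For all $n\ge1$ and all real $z$, $\ |E(Z_n-z)^+-\psi(z)|\le C\log(2n)/\sqrt n$.*

*Proof.* Let $\xi_j$ be the centred increments, and let $\eta_j$ be independent standard normals. Put $F_k(s)=E(s+\eta_1+\dots+\eta_k)^+$ and $W_k=\xi_{k+2}+\dots+\xi_n-z\sqrt n$. Telescoping gives
$$\sqrt n\,\big[E(Z_n-z)^+-\psi(z)\big]=\sum_{k=0}^{n-1}E\big[F_k(W_k+\xi_{k+1})-F_k(W_k+\eta_{k+1})\big].$$
The term $k=0$ is at most $2$ in absolute value. For $k\ge1$ we have $F_k''(s)=k^{-1/2}\phi(s/\sqrt k)$, so $|F_k'''|\le1/k$. The first two moments of $\xi_{k+1}$ and $\eta_{k+1}$ agree, so Taylor's formula bounds the $k$th term by $C/k$. ∎

The second lemma is a crude substitute for Lorden's overshoot inequality [5].

**Lemma 3.** *Start from a gap $x>0$, use stages of size at most $k$, and stop at the latest when the gap is nonpositive. Then $EN\le C(x+k)$.*

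*Proof.* By monotone convergence we may assume that the number of stages is bounded. Let $\Delta_j$ be the centred increment of the walk during stage $j$, or $0$ if there is no such stage. Then $\sum_jE\Delta_j^2=EN$. The walk is below $x$ before the last stage, so $S_N\le x+\mu k+(\sum_j\Delta_j^2)^{1/2}$. Taking expectations,
$$\mu EN\le x+\mu k+\sqrt{EN}\le x+\mu k+\frac\mu2EN+\frac1{2\mu}.\qquad∎$$

## 4. The cost of crossing a boundary

We allow the initial gap $G$ to be an integrable random variable. The walk is independent of $G$ and of everything else known at the start. For a sampler with $EN<\infty$, define the *overshoot* $V=S_N-G\ge0$ and the *cost*
$$J=EM+\frac{EN-EG/\mu}{h}=EM+\frac{EV}{\mu h}.$$
Let $G'$ be the gap after the first stage, with $G'=G$ if $G\le0$. The remaining stages form a sampler from $G'$. If $J'$ is its cost, then
$$J=P(G>0)+J',\qquad J'\ge P(G'>0)+\frac{E(G')^-}{\mu h}.\tag{2}$$

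In this section, limits are taken along a sequence of problems with $a,h\to\infty$, and $H_m(a)=H_m(a;\mu)$. For $m\ge2$ put $a'=\sqrt{\beta_m(a/\mu)\log a}$. Then
$$H_{m-1}(a')\sim H_m(a),\tag{3}$$
because $\kappa_m/\kappa_{m-1}$ and $\lim h_{m-1}(a')/h_m(a)$ both equal $(\beta_m/\mu)^{2^{-m}}\,2^{-1/2+2^{1-m}}$.

**Proposition 4 (lower bound).** *Suppose that $P(G\ge a)\to1$ and $H_m(a)/h\to\theta\in[0,\infty]$. If $\theta=0$, suppose also that $h=o(h_{m-1}(a))$. Then any samplers from $G$ satisfy $\liminf J\ge m+g(\theta)$.*

*Proof.* We use induction on $m$. The case $\theta=0$ is trivial for $m=1$, and for $m\ge2$ it follows from the case $(m-1,\infty)$. The case $\theta=\infty$ follows from the finite case, since we can decrease $a$ to obtain any finite positive limit.

So let $0<\theta<\infty$, which gives $h=a^{2^{-m}+o(1)}$. Passing to a subsequence, we may assume that $J$ is bounded. Then $E(G')^-=O(h)$ by (2).

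Fix $\rho\in(0,1)$. Condition on the initial information, on the event $G\ge a$. The size $n$ of the first stage is then known, and
$$G'=\sqrt n\,(z-Z_n),\qquad\text{where } z=(G-\mu n)/\sqrt n .$$
All conditional estimates below are uniform. Call the stage *short* if $\mu n\le\rho a$. By Chebyshev's inequality, a short stage leaves $G'\ge(1-\rho)a/2$ with conditional probability $1-o(1)$.

*Let $m=1$.* After a short stage, the conditional value of $P(G'>0)+E(G')^-/(\mu h)$ is at least $1-o(1)$. If the stage is not short, then eventually $\sqrt n/(\mu h)\ge\rho\theta$. By the central limit theorem and Lemma 2, the conditional value is then at least
$$P(Z_n<z)+\rho\theta\,E(Z_n-z)^+=\Phi(z)+\rho\theta\psi(z)+o(1).\tag{4}$$
In both cases it is at least $g(\rho\theta)-o(1)$. Hence $\liminf J\ge1+g(\rho\theta)$ by (2).

*Let $m\ge2$.* Put $\zeta=\sqrt{\rho\beta_m\log a}$. If the stage is not short and $z\le\zeta$, then by Lemma 2 the conditional mean of $(G')^-$ is at least
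$$\sqrt n\,\Big(\psi(\zeta)-\frac{C\log(2n)}{\sqrt n}\Big)\ge a^{(1-\rho\beta_m)/2-o(1)}.$$
Since $(1-\rho\beta_m)/2>2^{-m}$ and $E(G')^-=O(h)$, such a stage is chosen with probability $o(1)$.

If the stage is not short and $z>\zeta$, then $G'\ge\rho\zeta\sqrt n\ge\rho^2a'$ unless $Z_n>(1-\rho)\zeta$. By Chebyshev's inequality this exception has conditional probability $o(1)$.

Together with the estimate for short stages, this shows that $P(G'\ge\rho^2a')\to1$. By (3), $H_{m-1}(\rho^2a')/h\to\rho^{2^{2-m}}\theta\ge\rho\theta$. The induction hypothesis and (2) give $\liminf J\ge m+g(\rho\theta)$.

In both cases, let $\rho\uparrow1$. ∎

**Proposition 5 (upper bound).** *Suppose that $H_m(a)/h\to\theta\in[0,\infty)$ and*
$$G/a\to1\text{ in probability},\qquad EG^+=O(a),\qquad EG^-=o(h).\tag{5}$$
*Then the sampler $B_m(\theta)$ from $G$ has $\limsup J\le m+g(\theta)$, and $V\to\infty$ in probability.*

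*Proof.* We first record estimates for a single stage and for bold sampling.

Every $z$-stage that we take from a gap $x>0$ has $|z|\le C\sqrt{\log(2+x)}$. Its size is $n=\lceil t\rceil$, where $\sqrt t=(\sqrt{z^2+4\mu x}-z)/(2\mu)$. Hence $n\le C(1+x)$, and $n\sim x/\mu$ uniformly as $x\to\infty$. The new gap is
$$x'=\sqrt n\,(z-Z_n)-\varepsilon,\qquad 0\le\varepsilon\le C,\tag{6}$$
where $\varepsilon=\mu n+z\sqrt n-x\le\mu+|z|/\sqrt n$ is the rounding error.

For $b$-bold sampling from $x$, (6) gives $x'\le-\sqrt n\,(b+Z_n)$. So $V\ge -x'\to\infty$ in probability as $b\to\infty$. Lemma 3 with $k=\lceil\sqrt n\rceil$, and $EZ_n^2=1$, give
$$
\begin{aligned}
EM-1&\le C\,E\big[1+|Z_n|;\,|Z_n|>b\big]\le C/(1+b),\\
EV&=\mu n-x+\mu k\,(EM-1)\le C(1+b)\sqrt{1+x}.
\end{aligned}\tag{7}
$$

Now put $Y=1+G^+$. By Jensen's inequality, $EY^p=O(a^p)$ for $0<p\le1$, and $E\log(2Y)=O(\log a)=o(h)$. So by (5), (6) and Lemma 2, the first stage satisfies
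$$E(G')^-\le E[\sqrt n\,\psi(z);\,G>0]+o(h).\tag{8}$$

*Let $m=1$ and $\theta=0$.* Here $\sqrt a=o(h)$, so $b\to\infty$ in probability. Thus $V\to\infty$ in probability, and (7) gives $EM\le1+o(1)$ and
$$EV\le EG^-+C\,E\big[\sqrt Y+\sqrt h\,Y^{1/4}\big]=o(h).$$

*Let $m=1$ and $\theta>0$.* Here $\sqrt{a/\mu}\sim\theta\mu h$, and the first stage has a fixed $z$. By (6), $G'/\sqrt{a/\mu}$ converges in law to $z-Z$, and $E(G')^+=O(\sqrt a)$. In particular $P(G'>0)\to\Phi(z)$ and $|G'|\to\infty$ in probability. Hence $V\to\infty$ in probability, whether or not bold sampling follows.

The variable $\sqrt{\mu n/a}\,\mathbf 1_{G>0}$ tends to $1$ in probability and is bounded in mean square, so its mean tends to $1$. Therefore (8) gives $E(G')^-/(\mu h)\le\theta\psi(z)+o(1)$. By (7), bold sampling adds $\Phi(z)+o(1)$ to $EM$. It adds at most $CE(1+(G')^+)^{2/3}=O(a^{1/3})=o(h)$ to $EV$. Thus, for any fixed $z$,
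$$J\le1+\Phi(z)+\theta\psi(z)+o(1).\tag{9}$$
For $z=z_\theta$ this is the claim.

*Let $m\ge2$.* Now $z=\sqrt{\beta_m\log Y}$. By (2), (3) and induction, it suffices to check (5) for $G'$ and $a'$. By (6), $G'/a'\to1$ in probability, and
$$E(G')^+\le CE\sqrt{Y\log(2Y)}\le C\sqrt{EY\cdot E\log(2Y)}=O(a').$$
Finally, $\sqrt n\,\psi(z)\le CY^{(1-\beta_m)/2}=CY^{2^{-m}}$. So (8) gives $E(G')^-\le O(a^{2^{-m}})+o(h)$. This is $o(h)$, because $a^{2^{-m}}=o(h_m(a))$ when $m\ge2$. ∎

## 5. Proof of Theorem 1

For a test put $K_i=E_iM+(E_iN-L/I_i)/h$, so that
$$r(\delta)=\sum_{i=0}^1\pi_i\Big\{\frac{cL}{I_i}+dK_i+w_iP_i(D\ne i)\Big\}.\tag{10}$$
Costs of samplers for the walk $\Lambda^i/\sigma_i$ are always computed under $P_i$.

**Lemma 6 (from samplers to a test).** *Let $A_0,A_1$ be samplers from the gaps $L/\sigma_i$ with a common first stage $n_1\sim L/I_1$. Suppose that their overshoots $V_i$ tend to $\infty$ in $P_i$-probability, and that all stages of their combination have size $O(L)$. Then the combination has $K_i\le J(A_i)+o(1)$ and error probabilities $o(d)$.*

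*Proof.* Work under $P_i$, and let $W$ be the event that $A_{1-i}$ is selected. The variables $Z_n^2$ are uniformly integrable, since they converge in law to $Z^2$ and all have mean $1$. Hence
$$P_i(W)\le P_i(\Lambda^i_{n_1}\le 0)\le\frac{E_i\big[Z_{n_1}^2;\,|Z_{n_1}|\ge\mu_i\sqrt{n_1}\big]}{\mu_i^2n_1}=o(1/L).$$
Given the first stage, Lemma 3 bounds the expected number of observations, and so of stages, by $O(L)$. Thus $W$ contributes $o(1)$ to $E_iN$ and $E_iM$. Off $W$ the test stops no later than $A_i$. This proves the bound on $K_i$.

Off $W$, the decision $D=i$ is made only when $A_i$ stops. Therefore
$$P_{1-i}(D=i)=E_i[e^{-\Lambda_N^i};D=i]\le d\,\big(P_i(W)+E_ie^{-\sigma_iV_i}\big)=o(d).\qquad∎$$

**Lemma 7 (from a test to samplers).** *Let $r(\delta)=O(dL)$ and put $\ell=L-\sqrt h$. For each $i$ there is a sampler for $\Lambda^i/\sigma_i$ from the gap $\ell/\sigma_i$, with the same first stage as $\delta$, whose cost is $J_i\le K_i+o(1)$.*

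*Proof.* Both error probabilities are $O(dL)$, so
$$p:=P_i(\Lambda^i_N<\ell)\le P_i(D\ne i)+e^{\ell}P_{1-i}(D=i)=O(Le^{-\sqrt h}).$$
This is smaller than every power of $1/L$.

Follow $\delta$ until a stage ends with $\Lambda^i\ge\ell$. If $\delta$ stops before that, continue with stages of size one. By Lemma 3, the expected number of added observations and stages is at most
$$C\,E_i\big[L+(\Lambda^i_N)^-;\,\Lambda^i_N<\ell\big]\le CL\sqrt p=o(1).$$
Here we used Cauchy–Schwarz and $E_i[((\Lambda^i_N)^-)^2]\le E_ie^{-\Lambda^i_N}\le1$. Finally, replacing $L$ by $\ell$ in $K_i$ adds $\sqrt h/(I_ih)=o(1)$. ∎

**Upper bound.** If $e_i=0$, Proposition 5 applies to $A_i$ with $G=a=a_i$. In Case II, the gap $G$ of $A_0$ after the first stage has $E_0G\sim a_0$ and variance $n_1=O(L)$. Hence $E_0G^-\le\operatorname{Var}_0G/E_0G=O(1)$, and (5) holds with $a=a_0$. So in all cases
$$J(A_i)\le e_i+m+g(\theta_i)+o(1),$$
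and $V_i\to\infty$ in probability. While $\delta_B$ continues, all gaps are $O(L)$, and so are all stage sizes. Lemma 6 and (10) give the required upper bound on $r(\delta_B)$.

**Lower bound.** It suffices to consider tests with $r(\delta)\le r(\delta_B)$. Their risk is $O(dL)$, so Lemma 7 supplies samplers with $0\le J_i\le K_i+o(1)$. By (10) and the upper bound, both $K_i$ are then bounded.

If $e_i=0$, Proposition 4 with $G=a=\ell/\sigma_i\sim a_i$ gives $J_i\ge m+g(\theta_i)-o(1)$.

It remains to treat $i=0$ in Case II. The first stage of $\delta$ has a deterministic size
$$n\le E_1N\le L/I_1+hK_1=(1+o(1))L/I_1 .$$
By Chebyshev's inequality, with $P_0$-probability tending to one, it leaves a gap of at least
$$(\ell-I_0n-L^{2/3})/\sigma_0\ge(1-o(1))\,a_0 .$$
So (2) and Proposition 4 give $J_0\ge1+m+g(\theta_0)-o(1)$.

Thus $K_i\ge e_i+m+g(\theta_i)-o(1)$ for both $i$. Substituting into (10) completes the proof of Theorem 1. ∎

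## 6. The remaining case

**Theorem 8.** *Assume (1), $I_0=I_1=I$ and $\lambda:=\sigma_1/\sigma_0>1$. Let $\theta_i=\lim H_m(L/\sigma_i;\mu_i)/h$. Then $r^*=cL/I+(m+\gamma)d+o(d)$, where*
$$\gamma=\begin{cases}\displaystyle\inf_z\big\{\pi_0[\Phi(\lambda z)+\theta_0\psi(\lambda z)]+\pi_1[\Phi(z)+\theta_1\psi(z)]\big\},&m=1,\\[2mm] \pi_0\,g(\lambda^{2^{1-m}}\theta_0)+\pi_1\,g(\theta_1),&m\ge2.\end{cases}$$

*Proof.* A first stage with parameter $z$ for the walk $\Lambda^1/\sigma_1$ has parameter $\lambda z$ for the walk $\Lambda^0/\sigma_0$. For $m\ge2$, both walks have $a'\sim\sqrt{\beta_m(L/I)\log L}$. The $\theta_i$ are both zero or both positive.

*Upper bound.* Apply Lemma 6 to the following samplers.

- If $m=1$ and $\theta_i=0$, let $A_1=B_1(0)$, which is $b$-bold, and let $A_0$ be $\lambda b$-bold. By (7), both costs are $1+o(1)$.
- If $m=1$ and $\theta_i>0$, fix $z$. Start $A_1$ with a $z$-stage and $A_0$ with a $\lambda z$-stage, and continue as in $B_1(\theta_i)$. Apply (9) and minimize over $z$.
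- If $m\ge2$, let $A_1=B_m(\theta_1)$. Let $A_0$ copy its first stage and continue with $B_{m-1}(\lambda^{2^{1-m}}\theta_0)$. Since $\psi(\lambda z)\le\psi(z)$ for $z\ge0$, the last step in the proof of Proposition 5 verifies (5) for the new gap of $A_0$, with scale $\lambda a'$. Now apply (3) and Proposition 5.

*Lower bound.* As in Section 5, take the samplers of Lemma 7. They have bounded costs and a common deterministic first stage. If $\theta_i=0$, then $\gamma=0$ and Proposition 4 suffices. Otherwise fix $\rho$ as in the proof of that proposition. For both walks, the first stage is short exactly when $In\le\rho\ell$.

Let $m=1$. A short stage gives $J_i\ge2-o(1)$ for both $i$. Any other stage gives (4) with parameters $\lambda z$ and $z$. Since $\gamma\le1$, in either case $\sum_i\pi_iJ_i\ge1+\rho\gamma-o(1)$.

Let $m\ge2$. The proof of Proposition 4 under $P_1$ shows that the first stage is eventually short or has $z>\zeta$. Under $P_0$, Chebyshev's inequality then gives $G'\ge\lambda\rho^2a'$ with probability tending to one. By (2), (3) and Proposition 4,
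$$J_0\ge m+g(\rho\lambda^{2^{1-m}}\theta_0)-o(1),\qquad J_1\ge m+g(\theta_1)-o(1).$$
In both cases, let $\rho\uparrow1$ and use (10). ∎
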